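\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\va}{\vec{a}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vy}{\vec{y}}
\newcommand{\round}{\operatorname{round}}
\newcommand{\eop}{\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the R-FFAST guarantee for computing a sparse DFT from noisy samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
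Pawar and Ramchandran's R-FFAST theorem concerns a $k$-sparse Discrete Fourier Transform (DFT) of length $n$, with random support and values in a finite constellation. It says that $O(k\log^3 n)$ noisy samples and $O(k\log^4 n)$ operations recover the DFT with probability $1-O(1/k)$, whenever $k=O(n^\delta)$ with $\delta<1$. Its proof combines density evolution for sparse-graph codes, a restricted isometry property, and a case analysis of the errors that a bin can make. How much of this is needed?

In this paper, we give a short proof that uses none of these. With a large enough constant number of bins per coefficient, the colliding frequencies form components of size $O(\log k)$. This one fact bounds the load of a bin, the size of any obstruction to peeling, and the number of passes of the decoder. In a bin of such a load, a rounded correlation reads the exact coefficient of \emph{any} proposed frequency, so a wrong proposal does no harm. The only tail inequalities used are those of Markov and Hoeffding.
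\end{abstract}

\section{Introduction}\label{sec:intro}

A signal whose spectrum has only $k$ non-zero coefficients can often be transformed in time nearly proportional to $k$. The FFAST algorithm \cite{ffast} does this by subsampling the signal at a few rates chosen with the Chinese Remainder Theorem (CRT). Subsampling folds the spectrum into bins. A decoder finds a bin that holds a single coefficient, subtracts that coefficient from the other bins, and repeats. The R-FFAST algorithm \cite{rffast} adds many time shifts at each rate, so that this peeling survives Gaussian noise.

The analysis in \cite{rffast} has two halves. The first, imported from \cite{ffast}, shows that error-free peeling finishes. It follows the peeling process by density evolution, and treats the last few coefficients by a separate argument. The second shows that empty, singly occupied and multiply occupied bins are all classified correctly. It uses a Gaussian approximation of phase noise, a restricted isometry property (RIP), and tail bounds for non-central $\chi^2$ variables.

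In this paper, we replace both halves.
\begin{itemize}
\item \emph{The peeling process need not be tracked.} A count of trees shows that the colliding frequencies form components of size at most $L=O(\log k)$. So only obstructions of size at most $L$ matter, and one more count excludes them, in all sparsity regimes at once.
\item \emph{Multiply occupied bins need not be recognized.} A bin holds at most $L$ coefficients, so its correlation with any frequency rounds to the true coefficient of that frequency in the bin, which may be zero. Whatever the decoder accepts is therefore correct.
\item \emph{The noise is treated once.} We bound its energy in every bin before decoding starts. The rest of the argument is deterministic.
\end{itemize}

Three points about scope should be kept in mind. First, as in \cite{rffast}, the length $n$ must have suitable divisors, since the sampling periods divide $n$. We cover both constructions given there, and supply lengths for every $\delta\in(0,1)$. Secondly, we take a larger constant number of bins per coefficient than the examples in \cite{rffast}. This affects only constants that the theorem leaves unspecified. Thirdly, we adjust the shift pattern and the estimator used inside a bin, as explained in Remark~\ref{rem:changes}.

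Section~\ref{sec:model} fixes the model, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:related} discusses earlier work. After an example in Section~\ref{sec:example}, Sections~\ref{sec:freq}, \ref{sec:front} and~\ref{sec:back} describe the frequency estimator, the front-end and the back-end. The proofs are in the appendices. They use no result from \cite{rffast} or \cite{ffast}.

\section{Signal model and Problem formulation}\label{sec:model}

Write $e(u)=e^{2\pi\imath u}$. We wish to recover $\vec X$ from a few of the samples
\[
y[p]=\sum_{\ell\in S}X[\ell]\,e(\ell p/n)+z[p],\qquad p\in\Z_n,
\]
under the following assumptions.
\begin{itemize}
\item The support $S$ of $\vec X$ is a uniformly random $k$-element subset of $\Z_n$, where $2\le k=O(n^\delta)$ and $0<\delta<1$. In particular,
\begin{equation}\label{eq:incl}
\Pr(T\subseteq S)\le (k/n)^{|T|}\qquad\text{for every }T\subseteq\Z_n .
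\end{equation}
\item The non-zero coefficients take arbitrary values in the constellation
\[
\A=\bigl\{\sqrt\rho\,(\tfrac12+\tfrac{u}{M_1})\,e(\tfrac{u'}{M_2}) : 0\le u\le M_1,\ 0\le u'<M_2\bigr\},
\]
where $M_1,M_2$ are constants and $\rho$ is the signal-to-noise ratio (SNR) parameter.
\item The $z[p]$ are independent $\mathcal{CN}(0,\sigma^2)$ variables.
\end{itemize}
Let $\Delta$ be the least distance between two points of $\A\cup\{0\}$, and let $B$ be the largest modulus in $\A$. Both are constant multiples of $\sqrt\rho$, and $\Delta\le|\alpha|\le B$ for $\alpha\in\A$. Throughout,
\[
J=\lceil\log_2 n\rceil,\qquad L=2\lceil\log_2 k\rceil\le 2J .
\]
Arithmetic, rounding, and evaluations of $e(\cdot)$ and $\arg$ have unit cost. The output is a list of the non-zero coefficients.

\section{Main results}\label{sec:main}

The front-end has a constant number $d$ of stages, and stage $i$ has $f_i=\Theta(k)$ bins. Definition~\ref{def:adm} says which choices of the $f_i$ are \emph{admissible}, and Proposition~\ref{prop:designs} provides such choices for every $\delta$. The following is the main theorem of \cite{rffast}, with its hypotheses made explicit.

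\begin{theorem}\label{thm:main}
Let $0<\delta<1$, let $k=O(n^\delta)$ with $n$ large, and let $f_1,\dots,f_d$ be admissible. Suppose that the constant $\rho$ is large enough that $\Delta\ge6$, and that $\sigma^2\le\min_i f_i$. Then there is a fixed set of shifts, the same for all input signals, with which the R-FFAST decoder (Algorithm~\ref{alg:main}) has the following properties.
\begin{itemize}
\item \textbf{Sample complexity}: it reads $O(k\log^3 n)$ samples of $\vy$.
\item \textbf{Computational complexity}: it performs $O(k\log^4 n)$ operations.
\item \textbf{Probability of success}: its output equals $\vec X$ with probability $1-O(1/k)$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
The signal model of \cite{rffast} has $\sigma^2=1$. The analysis there gives each \emph{bin} unit noise variance, which corresponds to the much stronger noise $\sigma^2=f_i$. Our proof uses only that the variance in a bin is at most $1$, and so covers both readings.
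\end{remark}

\section{Related work}\label{sec:related}

The theorem and the architecture are due to Pawar and Ramchandran \cite{rffast,ffast}. Their noiseless analysis \cite{ffast} ends with a union bound over small obstructions to peeling, known in coding theory as trapping or stopping sets \cite{di}. We borrow from it the idea that such a set occupies few CRT residues. What changes here is that this count, together with the component bound, becomes the whole analysis of peeling.

Peeling below the threshold for a giant component also has precedents. Price \cite{price} uses it for fully random hash functions, where the components are trees or have one cycle. That classification is not available when the moduli $f_i$ have large common factors, and we use only the sizes of the components. Ghazi et al.\ \cite{ghazi} peel the rows and columns of a two-dimensional spectrum at small load in $O(\log n)$ passes. They obtain a constant probability of success, and justify their noisy singleton test by the RIP. The halving argument in Appendix~\ref{app:stop} is the familiar one for witness sets \cite{klrs}.

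Proposing a frequency and then estimating its coefficient is standard in sparse Fourier algorithms that use window filters \cite{gms,hikp}. Fischer and Nakos \cite{fn} screen proposals in this way inside a peeling decoder for general linear sketches, using a separate sketch for the estimates. We observe that in R-FFAST the bin itself supplies the estimate, and that rounding makes it exact. The phase of a sum of products is a classical frequency estimator \cite{lank,kay}. Refinement over geometrically growing shifts appears in \cite{clw} and \cite{rffast}.

\section{The peeling argument exemplified}\label{sec:example}

We identify bin $b$ of stage $i$ with the residue class $\{\ell\in\Z_n:\ell\equiv b \bmod f_i\}$. Two distinct frequencies are \emph{adjacent} if they share a bin. The \emph{components} of $S$ are the connected components of the graph that this relation induces on $S$. A \emph{stopping set} is a non-empty $T\subseteq\Z_n$ such that no bin contains exactly one element of $T$.

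As a toy case, take $n=60$ and $(f_1,f_2,f_3)=(3,4,5)$. The support $\{0,1,12,15,20\}$ has the components $\{1\}$ and $\{0,12,15,20\}$. Each of $1,12,15,20$ is alone in some bin and can be peeled, after which $0$ is alone as well. In contrast, $\{0,16,21,25\}$ is a stopping set, since its residue vectors are
\[
(0,0,0),\quad(1,0,1),\quad(0,1,1),\quad(1,1,0).
\]
These four frequencies use only two residues for each modulus. Every stopping set repeats its residues in this way, which is why small ones are rare.

\section{Frequency estimation from pairs of samples}\label{sec:freq}

Fix an integer $M$ and offsets $r_{j,m}\in\Z_n$, for $0\le j<J$ and $1\le m\le M$. We use the $D=2JM$ \emph{shifts} $r_{j,m}+\epsilon2^j$, where $\epsilon\in\{0,1\}$, and we index vectors in $\C^D$ by $(j,m,\epsilon)$. The \emph{steering vector} $\va(\ell)$ has the entries $e\bigl(\ell(r_{j,m}+\epsilon2^j)/n\bigr)$. Call a vector $\vw\in\C^D$ \emph{quiet} if
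\begin{equation}\label{eq:quiet}
\sum_{m=1}^M|w_{j,m,\epsilon}|^2<2M\qquad\text{for all }j\text{ and }\epsilon .
\end{equation}
A quiet vector satisfies $\|\vw\|^2<2D$.

Given $\vv\in\C^D$, the routine $\textsc{Locate}(\vv)$ computes
\[
\theta_j=\frac1{2\pi}\arg\sum_{m=1}^M v_{j,m,1}\,\overline{v_{j,m,0}},\qquad 0\le j<J,
\]
with $\arg 0=0$. It sets $\phi_0=\theta_0$ and, for $j\ge1$,
\[
\phi_j=2^{-j}\bigl(\theta_j+\round(2^j\phi_{j-1}-\theta_j)\bigr).
\]
Thus $\phi_j$ is the solution of $2^j\phi\equiv\theta_j \pmod 1$ nearest to $\phi_{j-1}$. The routine returns $\round(n\phi_{J-1})\bmod n$, and takes $O(D)$ operations.

\begin{prop}\label{prop:locate}
If $\vv=\alpha\va(\ell)+\vw$ with $|\alpha|\ge6$ and $\vw$ quiet, then $\textsc{Locate}(\vv)=\ell$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:locate}.
\end{proof}

\section{The front-end}\label{sec:front}

For each stage $i$ and each shift $r$, the front-end reads $f_i$ equally spaced samples and takes their DFT:
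\[
\frac1{f_i}\sum_{u=0}^{f_i-1}y[r+un/f_i]\,e(-bu/f_i),\qquad b\in\Z_{f_i}.
\]
Collect these numbers, over the $D$ shifts, into a vector $\vy_{i,b}$. Summing the geometric series in $u$ gives
\begin{equation}\label{eq:bin}
\vy_{i,b}=\sum_{\ell\in S,\ \ell\equiv b \bmod f_i}X[\ell]\,\va(\ell)+\vw_{i,b}.
\end{equation}
Each entry of $\vw_{i,b}$ is $\mathcal{CN}(0,\sigma^2/f_i)$. Entries whose shifts are distinct modulo $n/f_i$ involve disjoint sets of samples, and so are independent.

\subsection{Stages and their moduli}

\begin{definition}\label{def:adm}
Divisors $f_1,\dots,f_d$ of $n$ are \emph{admissible} if there are pairwise coprime integers $q_1,\dots,q_c$, with product $Q$, and an integer $h\ge1$ such that, with $t=2^h$:
\begin{itemize}
\item[(A1)] $8dk\le f_i=O(k)$ for every $i$;
\item[(A2)] the product of any $h$ or fewer of the $q_\nu$ divides some $f_i$;
\item[(A3)] either $h=1$ and $Q\ge k^3$ (the \emph{very-sparse} case), or $Q=n$ and $k^{2t+1}\le n^{2t-2}$ (the \emph{less-sparse} case).
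\end{itemize}
Here $c$, $d$ and $h$ are constants. Note that $Q$ divides $n$, by (A2).
\end{definition}

\begin{prop}\label{prop:designs}
\leavevmode
\begin{itemize}
\item[(a)] Three pairwise coprime divisors of $n$ that satisfy (A1) are admissible.
\item[(b)] If $n=q_1\cdots q_d$ with $d\ge3$ pairwise coprime factors, and the numbers $f_i=n/q_i$ satisfy (A1), then they are admissible.
\item[(c)] For each $\delta\in(0,1)$ there is a set of lengths, meeting every interval $[N,C_\delta N]$ with $N\ge1$, in which each large $n$ has admissible divisors for every $k=O(n^\delta)$.
\end{itemize}
\end{prop}
\begin{proof}
See Appendix~\ref{app:designs}.
\end{proof}

Parts (a) and (b) are the constructions of \cite{rffast} for $\delta\le1/3$ and $\delta=1-1/d$. The next two lemmas hold for all admissible divisors, and are all that we need to know about the support.

\begin{lemma}\label{lem:comp}
With probability at least $1-1/k$, every component of $S$ has at most $L$ elements.
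\end{lemma}
\begin{proof}
See Appendix~\ref{app:comp}.
\end{proof}

\begin{lemma}\label{lem:stop}
With probability $1-O(1/k)$, the set $S$ contains no stopping set with at most $L$ elements.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stop}.
\end{proof}

\subsection{Choice of the shifts}

Set
\[
\mu=\frac{\Delta}{8BJ},\qquad M=\lceil 8/\mu^2\rceil .
\]
Then $512J^2\le M=O(\log^2n)$, and $D=O(\log^3n)$.

\begin{lemma}\label{lem:shifts}
For large $n$, the offsets $r_{j,m}$ can be chosen so that
\begin{itemize}
\item[(i)] $|\va(\ell)^\dagger\va(\ell')|\le\mu D$ whenever $\ell\ne\ell'$;
\item[(ii)] for all $i$ and $j$, the offsets $r_{j,1},\dots,r_{j,M}$ are distinct modulo $n/f_i$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:shifts}.
\end{proof}

We fix such offsets once, independently of the input.

\section{The back-end peeling decoder}\label{sec:back}

\begin{algorithm}[h]
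\caption{R-FFAST decoder}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute all the vectors $\vy_{i,b}$, and start with an empty output list.
\FOR{each of $L$ passes, each stage $i$ and each bin $b$}
\STATE $\vv\leftarrow\vy_{i,b}$.
\IF{$\|\vv\|^2\ge2D$}
\STATE $p\leftarrow\textsc{Locate}(\vv)$.
\STATE $\alpha\leftarrow$ the point of $\A\cup\{0\}$ nearest to $\va(p)^\dagger\vv/D$.
\IF{$\|\vv-\alpha\va(p)\|^2<2D$}
\STATE \emph{Accept}: output $(p,\alpha)$, and subtract $\alpha\va(p)$ from the bin of $p$ in every stage.
\ENDIF
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The next lemma describes one visit to a bin. It allows a multiply occupied bin to pass the second energy test, because the pair accepted in that case is still correct.

\begin{lemma}\label{lem:bin}
Suppose that the decoder visits a bin holding $\vv=\sum_{\ell\in U}X[\ell]\va(\ell)+\vw$, where $U\subseteq S$, $|U|\le L$ and $\vw$ is quiet.
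\begin{itemize}
\item[(i)] If it accepts $(p,\alpha)$, then $p\in U$ and $\alpha=X[p]$.
\item[(ii)] If $U=\{\ell\}$, then it accepts $(\ell,X[\ell])$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bin}.
\end{proof}

\begin{remark}\label{rem:changes}
The bins, the two energy tests, the successive refinement and the peeling rule are those of \cite{rffast}. Three details differ. Our clusters of shifts have two members, and each spacing $2^j$ is repeated $M$ times. We add the products before taking a phase, instead of averaging phases. Finally, we round to the constellation explicitly, which the proof in \cite{rffast} does implicitly.

The first two changes remove the high-SNR approximation of phase noise, which \cite{rffast} treats as exact. Some such change is needed. Two tones of amplitude $\sqrt\rho$, observed at $N$ points, are at distance at most $2\sqrt{\rho N}$. At fixed $\rho$ and unit noise, any test between them therefore errs with probability at least $e^{-O(N)}$. So a cluster of $N=O(\log^{1/3}n)$ samples cannot reach the error probability $n^{-3}$ that the approximation predicts.
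\end{remark}

\appendices

\section{Small components}\label{app:comp}

We prove Lemma~\ref{lem:comp}. By (A1), a frequency has at most $\sum_i n/f_i\le n/(8k)$ neighbors in $\Z_n$. A component with more than $L$ elements contains a tree with $L$ edges. There are at most $4^L$ shapes of rooted ordered trees with $L$ edges, since a depth-first traversal records the shape in $2L$ bits. To place a shape in $\Z_n$, we choose the root, and then choose each other vertex among the neighbors of its parent. By \eqref{eq:incl}, the expected number of such trees in $S$ is at most
\[
4^L\cdot n\Bigl(\frac n{8k}\Bigr)^{L}\cdot\Bigl(\frac kn\Bigr)^{L+1}=k\,2^{-L}\le\frac1k .
\]
\eop

\section{Small stopping sets}\label{app:stop}

We prove Lemma~\ref{lem:stop}. Put $s_0=2$ in the very-sparse case and $s_0=2t$ in the less-sparse case. In both cases, (A3) rearranges to
\begin{equation}\label{eq:gain}
k\,Q^{1/t-1}\le k^{-1/s_0}.
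\end{equation}

\emph{Claim: a stopping set $T$ has at least $s_0$ elements, and each residue modulo $q_\nu$ that occurs in $T$ occurs at least $t$ times.}

Let $U$ be a non-empty set obtained from $T$ by fixing the residues modulo $g$ of the $q_\nu$, where $0\le g\le h$. By (A2), these $g$ moduli divide some $f_i$. A member of $U$ shares its stage-$i$ bin with another member of $T$, which then also lies in $U$. Hence $|U|\ge2$. This proves the claim in the very-sparse case, where $h=1$ and $t=s_0=2$.

In the less-sparse case we show that $|U|\ge2^{h-g+1}$, by downward induction on $g$. The case $g=h$ has just been done. Let $g<h$. Since $Q=n$, two members of $U$ differ modulo some $q_\nu$, by the CRT. Fixing this further residue in these two ways gives two disjoint non-empty subsets of $U$, each of size at least $2^{h-g}$. This completes the induction, and the cases $g=0$ and $g=1$ give the claim.

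Now count the stopping sets of size $s$. By the claim, the residues of such a set modulo $q_\nu$ fit in a list of length $\lfloor s/t\rfloor$, with repetitions allowed. There are at most $Q^{s/t}$ ways to choose these lists for all $\nu$. By the CRT, at most $s^c\,n/Q$ frequencies are consistent with a given choice. So, by \eqref{eq:incl} and \eqref{eq:gain}, the expected number of stopping sets of size $s$ in $S$ is at most
\[
Q^{s/t}\Bigl(\frac{s^c n}{Q}\Bigr)^s\Bigl(\frac kn\Bigr)^s\le\bigl(s^c\,k^{-1/s_0}\bigr)^s .
\]
The lemma is trivial for bounded $k$. As $L=O(\log k)$, we may therefore assume that $L^ck^{-1/s_0}\le1/2$. Then
\[
\sum_{s=s_0}^{L}\bigl(s^c\,k^{-1/s_0}\bigr)^s\le\frac1k\sum_{s\ge s_0}s^{cs_0}\,2^{s_0-s}=O(1/k).
\]
\eop

\section{Existence of the shifts}\label{app:shifts}

We prove Lemma~\ref{lem:shifts} by choosing the $r_{j,m}$ independently and uniformly from $\Z_n$. For $g=\ell'-\ell\ne0$,
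\[
\frac{\va(\ell)^\dagger\va(\ell')}{D}=\frac1{JM}\sum_{j,m}e(g\,r_{j,m}/n)\,\frac{1+e(g2^j/n)}2 .
\]
The terms are independent, with mean zero and modulus at most $1$. Hoeffding's inequality \cite{hoeffding} says that an average of $N$ independent, mean-zero variables in $[-1,1]$ exceeds $\lambda$ in absolute value with probability at most $2e^{-N\lambda^2/2}$. Apply it to the real and imaginary parts, with $\lambda=\mu/\sqrt2$, and sum over $g$. Property (i) then fails with probability at most
\[
4n\,e^{-JM\mu^2/4}\le4n\,e^{-2J}\le4/n .
\]
Two offsets agree modulo $n/f_i$ with probability $f_i/n$. So (ii) fails with probability at most $JM^2\sum_if_i/n=O(n^{\delta-1}\log^5n)$. Both bounds tend to zero. \eop

\section{Proof of Proposition~\ref{prop:locate}}\label{app:locate}

By \eqref{eq:quiet} and the Cauchy--Schwarz inequality,
\[
\Bigl|\frac1M\sum_m v_{j,m,1}\overline{v_{j,m,0}}-|\alpha|^2e(2^j\ell/n)\Bigr|\le2\sqrt2\,|\alpha|+2<|\alpha|^2\sin\frac\pi4 ,
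\]
where the last step uses $|\alpha|\ge6$. Hence $\theta_j$ is within $1/8$ of $2^j\ell/n$, with distances measured in $\R/\Z$.

We show by induction that $\phi_j$ is within $2^{-j}/8$ of $\ell/n$. This holds for $j=0$. For $j\ge1$, some solution of $2^j\phi\equiv\theta_j$ lies within $2^{-j}/8$ of $\ell/n$, and hence within $3\cdot2^{-j}/8$ of $\phi_{j-1}$. The solutions are spaced $2^{-j}$ apart, so this one is $\phi_j$. In particular, $\phi_{J-1}$ is within $1/(4n)$ of $\ell/n$, and rounding returns $\ell$. \eop

\section{Proof of Lemma~\ref{lem:bin}}\label{app:bin}

For $p\in\Z_n$, let $\beta_p=X[p]$ if $p\in U$, and $\beta_p=0$ otherwise. By Lemma~\ref{lem:shifts}(i), $L\le2J$ and $\Delta\ge6$,
\[
\Bigl|\frac{\va(p)^\dagger\vv}{D}-\beta_p\Bigr|\le LB\mu+\frac{\|\vw\|}{\sqrt D}<\frac\Delta4+\sqrt2<\frac\Delta2 .
\]
So rounding gives $\alpha=\beta_p$, whichever $p$ was proposed. The two energy tests cannot both be passed when $\alpha=0$, and (i) follows.

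Now let $U=\{\ell\}$. Then $\|\vv\|\ge(6-\sqrt2)\sqrt D$, so the first test is passed. Proposition~\ref{prop:locate} gives $p=\ell$, and hence $\alpha=X[\ell]$. The second test is passed because $\|\vw\|^2<2D$. This proves (ii). \eop

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Reliability}

Fix $i,b,j,\epsilon$. By Lemma~\ref{lem:shifts}(ii), the corresponding $M$ entries of $\vw_{i,b}$ are independent. Each is a complex Gaussian $w$ of variance at most $1$, so $\mathbb{E}\,e^{|w|^2/2}\le2$. By Markov's inequality, their total energy reaches $2M$ with probability at most $(2/e)^M\le n^{-3}$. There are $O(n\log n)$ choices of $i,b,j,\epsilon$. Together with Lemmas~\ref{lem:comp} and~\ref{lem:stop}, this shows that the following hold simultaneously with probability $1-O(1/k)$:
\begin{itemize}
\item every $\vw_{i,b}$ is quiet;
\item every component of $S$ has at most $L$ elements;
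\item $S$ contains no stopping set with at most $L$ elements.
\end{itemize}
Assume that they do. The elements of $S$ in any one bin lie in a single component, so there are at most $L$ of them.

Let $R$ be the set of elements of $S$ that have not yet been output. We claim that, at all times, every pair output so far is correct and every bin satisfies \eqref{eq:bin} with $R$ in place of $S$. This is true at the start, and Lemma~\ref{lem:bin}(i) shows that each acceptance preserves it.

Consider a component $\Gamma$ that meets $R$ at the start of a pass. The set $R\cap\Gamma$ has at most $L$ elements, so it is not a stopping set. Some bin therefore contains exactly one element $\ell$ of $R\cap\Gamma$, and it contains no element of any other component. By Lemma~\ref{lem:bin}(ii), the decoder outputs $\ell$ when it visits this bin, unless it has already done so. Thus each pass removes an element from every unfinished component. After $L$ passes $R$ is empty, and the output is $\vec X$.

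\subsection{Samples and operations}

The front-end reads at most $D\sum_if_i=O(k\log^3n)$ samples. It computes $dD$ DFTs of length $O(k)$, each in $O(k\log k)$ operations \cite{bluestein}. The decoder makes $L=O(\log k)$ passes over $O(k)$ bins, and each visit takes $O(D)$ operations. The total is $O(Dk\log k)=O(k\log^4n)$. \eop

\section{Admissible divisors}\label{app:designs}

We prove Proposition~\ref{prop:designs}.

(a) Take $q_\nu=f_\nu$ and $h=1$. Then $Q\ge k^3$.

(b) Take $h=d-1$, so that (A2) holds and $2t=2^d$. We have $k^d\le\prod_if_i=n^{d-1}$. Since $3d\le2^d+1$ for $d\ge3$,
\[
\frac{\log k}{\log n}\le1-\frac1d\le1-\frac3{2^d+1}=\frac{2t-2}{2t+1}.
\]

(c) Choose $h$ so that $t=2^h$ satisfies $\delta<(2t-2)/(2t+1)$. Let $c=6h$, and let $P$ be the $c$-th prime. Given $N$, let $q_\nu$ be the largest power of the $\nu$-th prime that does not exceed $PN^{1/c}$, and put $n=q_1\cdots q_c$. Then $N\le n\le P^cN$ and $q_\nu=\Theta(n^{1/c})$. If $g\mid G\mid n$ and $g\le x\le G$, then multiplying $g$ by one prime at a time produces an $f$ with
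\begin{equation}\label{eq:pad}
g\mid f\mid G\qquad\text{and}\qquad x\le f\le Px .
\end{equation}

If $k\le n^{1/4}$, split the $q_\nu$ into three groups of $2h$. Each group has a product $G=\Theta(n^{1/3})$. Apply \eqref{eq:pad} to each, with $g=1$ and $x=24k$, and use part (a).

If $k>n^{1/4}$, use $d=\binom ch$ stages, one for each set of $h$ of the $q_\nu$. Such a set has a product $g=\Theta(n^{1/6})$. Applying \eqref{eq:pad} with $G=n$ and $x=8dk$ gives (A1) and (A2). The less-sparse case of (A3) holds for large $n$, by the choice of $h$. \eop

\begin{thebibliography}{99}

\bibitem{ffast}
S.~Pawar and K.~Ramchandran, ``Computing a $k$-sparse $n$-length discrete Fourier transform using at most $4k$ samples and $O(k\log k)$ complexity,'' arXiv:1305.0870, 2013.

\bibitem{rffast}
S.~Pawar and K.~Ramchandran, ``A robust sub-linear time R-FFAST algorithm for computing a sparse DFT,'' arXiv:1501.00320, 2015.

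\bibitem{di}
C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and R.~L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{price}
E.~Price, ``Efficient sketches for the set query problem,'' in \emph{Proc. SODA}, 2011, arXiv:1007.1253.

\bibitem{ghazi}
B.~Ghazi, H.~Hassanieh, P.~Indyk, D.~Katabi, E.~Price, and L.~Shi, ``Sample-optimal average-case sparse Fourier transform in two dimensions,'' arXiv:1303.1209, 2013.

\bibitem{klrs}
E.~Kushilevitz, N.~Linial, Y.~Rabinovich, and M.~Saks, ``Witness sets for families of binary vectors,'' \emph{J. Combin. Theory Ser. A}, vol.~73, 1996.

\bibitem{gms}
A.~C. Gilbert, S.~Muthukrishnan, and M.~Strauss, ``Improved time bounds for near-optimal sparse Fourier representations,'' in \emph{Proc. SPIE Wavelets XI}, 2005.

\bibitem{hikp}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price, ``Nearly optimal sparse Fourier transform,'' in \emph{Proc. STOC}, 2012, arXiv:1201.2501.

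\bibitem{fn}
N.~Fischer and V.~Nakos, ``$\ell_2/\ell_2$ sparse recovery via weighted hypergraph peeling,'' arXiv:2510.20361, 2025.

\bibitem{lank}
G.~W. Lank, I.~S. Reed, and G.~E. Pollon, ``A semicoherent detection and Doppler estimation statistic,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol.~9, 1973.

\bibitem{kay}
S.~Kay, ``A fast and accurate single frequency estimator,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~37, no.~12, pp.~1987--1990, 1989.

\bibitem{clw}
A.~Christlieb, D.~Lawlor, and Y.~Wang, ``A multiscale sub-linear time Fourier algorithm for noisy data,'' arXiv:1304.4517, 2013.

\bibitem{hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{bluestein}
L.~Bluestein, ``A linear filtering approach to the computation of discrete Fourier transform,'' \emph{IEEE Trans. Audio Electroacoust.}, vol.~18, 1970.

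\end{thebibliography}
\end{document}
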